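# Universal Decentralized Pricing of Multi-Commodity Transportation Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider transportation networks in which traffic flows and route choices evolve together, and ask whether tolls computed on each link from its own state can steer every such network to the social optimum. The known guarantee for general topologies requires slow route updates, undelayed information, a single physical commodity, and route choices that never overload a link. We remove all four requirements. One explicit link-local rule yields global convergence to the logit social optimum in every multi-commodity network with finite capacities. It works for every demand strictly within capacity, every update rate and every bounded information delay, and it may pay rebates during a finite transient. A second rule is time-invariant and never charges a negative toll. Under it, every solution with bounded densities converges to the optimum while the controller gains stay bounded away from zero. Finally, we show that local controllers with fixed gains cannot have such guarantees.

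## I. Introduction

Navigation services let drivers react to congestion about as fast as it evolves, using information that is always somewhat old. This feedback can make traffic oscillate [3], [4]. When flows equilibrate instantly, marginal cost tolls align selfish route choices with the social optimum, and need no knowledge of topology or demand [5], [6]. It is natural to ask whether an equally local rule exists when traffic has dynamics of its own.

Como and Maggistro [1], building on [2], gave a first answer. In their model, marginal cost tolls bring the flows to a neighborhood of the perturbed social optimum, which shrinks as the drivers' update rate tends to zero. Their analysis takes the best response to have values among the route preferences that overload no link. They point out that it does not extend to multi-commodity physical dynamics, which are not monotone. Their simulations also show the tolled network oscillating under information delays.

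Later work addresses parts of the problem. Adaptive tolls are studied in [7], [8] for games without traffic dynamics, and the convergence result of [8] for routing games is local. Traffic and route choice share a time scale in [9], on parallel paths. For multi-commodity dynamics with fixed routing, [10] gives sufficient conditions for boundedness, and [11] proves local stability in a model with supply constraints. The scheme in [12, Sect. 10.41.2] updates prices from planned flows passed between nodes, on an acyclic link set and with a network-dependent step size.

In this paper we show that universal link-local pricing is possible. The links exchange no messages, and they know nothing about the topology, the demands, the update rates, the noise levels or the delays. Theorem 1 gives exact global convergence for every demand that can be routed strictly within capacity. Theorem 2 gives a time-invariant rule with nonnegative tolls. Theorem 3 explains why both rules vary their gains.

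The main obstacle is overload. A saturated link hides excess demand from downstream links while its queue builds, and floods them when the queue drains. Local flows then give the wrong price signal. A small constant gain does not separate the time scales either, since slower prices allow longer queues. Our key observation is that the vector of *latencies* is an ascent direction for the dual of the traffic assignment problem, up to an entropy term. A suitable choice of gains cancels that term exactly.

Several ingredients have earlier sources. The entropy adapts the one used by Bramson [13] for processor sharing networks with fixed routing. Prices as dual variables follow [14], [15], where links see the source rates directly. Lowering an integrator's gain adaptively is classical for linear plants [16], and substituting a toll for a delay goes back to Vickrey [17].

Section II presents the model and Section III the results. Sections IV and V prove Theorems 1 and 2. Section VI discusses limitations and extensions, and Section VII concludes. The remaining proofs are in the appendices.

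### A. Notation

A prime denotes the transpose of a vector or matrix and the derivative of a scalar function. Vector inequalities hold entrywise, $\|\cdot\|$ is the Euclidean norm, and $u^+=\max\{u,0\}$. The letter $K$ and the symbol $O(\cdot)$ stand for positive constants that may change from line to line. They may depend on the model and on the solution considered, but not on time.

## II. Model description

### A. Transportation network

Let $\mathcal G=(\mathcal V,\mathcal E)$ be a finite directed multigraph, possibly with cycles. Link $i$ goes from node $\theta_i$ to node $\kappa_i$. It has density $x_i$, outflow $y_i=\varphi_i(x_i)$ and capacity $C_i=\sup\varphi_i\le+\infty$.

**Assumption 1.** Each $\varphi_i:\mathbb R_+\to\mathbb R_+$ is twice continuously differentiable, strictly increasing and strictly concave, with $\varphi_i(0)=0$ and $\varphi_i'(x)\to0$ as $x\to\infty$.

The last condition is automatic if $C_i<\infty$. The latency, marginal cost and marginal cost toll are
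$$\tau_i(y)=\frac{\varphi_i^{-1}(y)}{y},\qquad m_i(y)=\frac1{\varphi_i'(\varphi_i^{-1}(y))},\qquad \omega_i(y)=m_i(y)-\tau_i(y)=y\tau_i'(y),$$
with $\tau_i(0)=m_i(0)=1/\varphi_i'(0)$. Both $\tau_i$ and $m_i$ are continuously differentiable and strictly increasing on $[0,C_i)$, and $\omega_i(y)>0$ for $y>0$. The function $m_i$ maps $[0,C_i)$ onto $[\tau_i(0),\infty)$. We write $s_i$ for its inverse, extended by $s_i(p)=0$ for $p\le\tau_i(0)$.

There are finitely many populations $k$. Each has a throughput $\lambda_k>0$, a noise parameter $\beta_k>0$, and a nonempty set $\Gamma_k$ of simple paths from its origin to a distinct destination. Let $\Lambda=\sum_k\lambda_k$, let $\Gamma$ be the disjoint union of the $\Gamma_k$, and let $A$ be the link-path incidence matrix. Every link lies on some path. A *path preference* is an element of
$$\mathcal S=\Big\{z\in\mathbb R_+^\Gamma:\ \sum_{\gamma\in\Gamma_k}z_\gamma=\lambda_k\ \ \forall k\Big\}.$$

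**Assumption 2.** Some $z$ in $\mathcal S$ satisfies $Az<C$.

For one population that may use all paths, this says that the throughput is below the min-cut capacity. Other preferences are allowed to overload links.

The total latency is $L(y)=\sum_iy_i\tau_i(y_i)$, taken to be $+\infty$ unless $y<C$. The social optimum $y^*$ minimizes $L$ over $A\mathcal S$. When drivers follow the logit rule, the corresponding objective is [18]
$$J(z)=L(Az)+\sum_k\frac1{\beta_k}\sum_{\gamma\in\Gamma_k}z_\gamma\log\frac{z_\gamma}{\lambda_k}.$$

**Proposition 1.** *The function $J$ has a unique minimizer $z^\beta$ on $\mathcal S$. The flow $y^\beta=Az^\beta$ satisfies $0<y^\beta<C$ and*
$$0\le L(y^\beta)-L(y^*)\le\sum_k\frac{\lambda_k\log|\Gamma_k|}{\beta_k}.$$

The proof is in Appendix A. We call $y^\beta$ the *logit social optimum*. It is the perturbed equilibrium for marginal cost tolls that appears in [1, Corollary 1].

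### B. Model of the network traffic flow dynamics

The paths are partitioned arbitrarily into *classes* $c$, which are the physical commodities. For each class $c$ using link $i$, let $x_{ic}$ be its density on that link, with $x_i=\sum_cx_{ic}$. Henceforth $x$ is the array $(x_{ic})$, while $y=(y_i)$ is the vector of total outflows. As in [10], the outflow is shared proportionally:
$$y_{ic}=x_{ic}/l_i,\qquad l_i=\tau_i(y_i).$$
The flows that the drivers intend are
$$q_{ic}=\sum_{\gamma\in c:\ i\in\gamma}z_\gamma,\qquad q_i=\sum_cq_{ic}=(Az)_i.$$
Let $\lambda_{vc}$ be the sum of $z_\gamma$ over the paths of class $c$ that start at node $v$. Let $f_{vc}=\lambda_{vc}+\sum_{j:\kappa_j=v}q_{jc}$ be the sum over those that visit $v$. A fraction $q_{ic}/f_{vc}$ of the class-$c$ traffic at $v$ enters each outgoing link $i$, and the remainder leaves the network. Thus
$$\dot x_{ic}=q_{ic}\,\pi_{\theta_ic}-y_{ic},\qquad \pi_{vc}=\frac{\lambda_{vc}+\sum_{j:\kappa_j=v}y_{jc}}{f_{vc}}.\tag{1}$$
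With one population and one class, (1) is the model of [1]. With one class per population or per destination, it is a multi-commodity version of that model. With one class per path, every vehicle keeps the route it chose on departure.

Link $i$ charges a toll $w_i$, so its *price* is $p_i=l_i+w_i$. The logit response to a price vector $p$ is
$$F_\gamma(p)=\lambda_k\frac{\exp(-\beta_k(A'p)_\gamma)}{\sum_{\tilde\gamma\in\Gamma_k}\exp(-\beta_k(A'p)_{\tilde\gamma})},\qquad\gamma\in\Gamma_k.$$
Population $k$ updates its preferences at an arbitrary rate $\eta_k>0$, using delayed prices:
$$\dot z_\gamma=\eta_k\big(F_\gamma(p^{(k)}(t))-z_\gamma\big),\qquad p_i^{(k)}(t)=p_i(t-\Delta_{ik}(t)).\tag{2}$$
The delays $\Delta_{ik}(t)$ are arbitrary measurable functions with values in some interval $[0,\Delta]$.

An initial condition consists of $x(0)\ge0$, a strictly positive $z(0)$ in $\mathcal S$, the controller states, and a continuous price history on $[-\Delta,0]$. Solutions are locally absolutely continuous and satisfy the equations almost everywhere. The preferences stay positive, and induction along each path gives $x(t)>0$ for $t>0$. Conservation of mass gives
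$$\sum_ix_i(t)\le\sum_ix_i(0)+\Lambda t.\tag{3}$$
Under the policies below no state escapes in finite time, so solutions are defined for all $t\ge0$.

A preference $z$ with $Az<C$ has the equilibrium density $x^z_{ic}=q_{ic}\tau_i(q_i)$. We write $x^\beta$ for the equilibrium density of $z^\beta$.

## III. Problem statement and main results

We seek a rule that computes $w_i$ from $\varphi_i$ and the past values of $x_i$, and that works in every network.

**Definition 1.** A solution *converges to the optimum* if $x(t)\to x^\beta$, $z(t)\to z^\beta$ and $w(t)\to\omega(y^\beta)$. In that case $y(t)\to y^\beta$, and all tolls are positive after a finite time.

Set $T=t+3$ and
$$\alpha(t)=\frac1{T(\log T)^{3/4}},\qquad\mu(t)=\frac1{T\log T}.$$
Our first policy treats the price as the state of the controller:
$$w_i=p_i-l_i,\qquad \dot p_i=\mu(t)\big(y_i-s_i(p_i)\big)-\dot\alpha(t)\,l_i,\qquad p_i(0)\ge0.\tag{4}$$
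The first term moves the price toward the marginal cost. The second raises it in proportion to the latency, since $\dot\alpha<0$.

**Theorem 1.** *Let Assumptions 1 and 2 hold and let all capacities be finite. For all classes, update rates, noise parameters, bounded delays and initial conditions, every solution of (1), (2), (4) converges to the optimum.*

Assumption 2 cannot be weakened, since without it no equilibrium exists. In this sense policy (4) is throughput optimal.

Policy (4) uses a clock, its gains vanish, and its tolls can initially be negative. Our second policy has none of these features. Let $e_i=\omega_i(y_i)-w_i$ be the shortfall of the toll from the marginal cost toll, and set
$$\dot w_i=\Big[\frac{e_i}{a_i}+(e_i^+)^2-\dot l_i\Big]^+_{w_i},\qquad\dot a_i=e_i^2,\qquad w_i(0)\ge0,\quad a_i(0)>0.\tag{5}$$
Here $[u]^+_w$ equals $u$ if $w>0$ and $u^+$ if $w=0$, so tolls are never negative.

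**Theorem 2.** *Let Assumptions 1 and 2 hold, with finite or infinite capacities. For all classes, update rates, noise parameters, bounded delays and initial conditions, every solution of (1), (2), (5) with bounded $x$ converges to the optimum. Moreover, each gain $1/a_i(t)$ has a positive limit, and*
$$\int_0^\infty\|y(t)-y^\beta\|^2\,dt<\infty.$$

Thus policy (5) excludes every bounded persistent oscillation, including those caused by delay. The next result, proved in Appendix B, gives conditions under which boundedness is automatic.

**Proposition 2.** *Let all capacities be infinite. Suppose that there is only one class, or that the links of each class form an acyclic graph. Then $x$ is bounded under any tolls, so every solution of (1), (2), (5) converges to the optimum.*

Infinite capacities include the standard latencies $\tau(y)=t_0+t_1y^4$ with $t_0,t_1>0$. The acyclicity condition holds on any graph when vehicles keep their routes.

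To see why the gains must vary, consider a link with flow-density function $\varphi$, inflow $y^{\rm in}$ and a finite-dimensional controller
$$\dot\xi=\Phi(\xi,x,y^{\rm in}),\qquad w=\Psi(\xi,x,y^{\rm in}),$$
where $\Phi$ and $\Psi$ are continuously differentiable. Call the controller *regular* at a constant inflow $y_0$ in $(0,C)$ if two conditions hold:

1. The system $(x,\xi)$ has an equilibrium with nonsingular Jacobian.
2. The price at this equilibrium has a positive derivative with respect to the inflow.

Given the first condition, the second holds if the steady-state toll is nondecreasing in the flow. It also holds if that toll is the marginal cost toll and $\varphi''<0$.

**Theorem 3.** *Fix a controller that is regular at $y_0$, and fix $\beta>0$. Consider two parallel paths, each made of $N$ copies of the controlled link, with throughput $2y_0$ and no delay. For every large $N$ there is an update rate $\eta>0$ for which the symmetric equilibrium, whose flow is the social optimum, is unstable.*

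The proof is in Appendix C. Policy (4) is not regular because it is time-varying. Policy (5) is not regular because its Jacobian is singular in the direction of $a_i$.

## IV. Proof of Theorem 1

We combine a dual function of the prices with an entropy of the densities. Lemmas 1–4 do not depend on the pricing policy and allow infinite capacities. Let $Y(p)=AF(p)$ and
$$D(p)=\psi(p)-\sum_i\int_0^{p_i}s_i(u)\,du,\qquad\psi(p)=-\sum_k\frac{\lambda_k}{\beta_k}\log\sum_{\gamma\in\Gamma_k}\exp(-\beta_k(A'p)_\gamma).$$
The function $\psi$ is concave and has the Lipschitz gradient $Y$. Hence $D$ is concave and $\nabla D=Y-s$. The following facts are proved in Appendix A.

**Lemma 1.** *On $\mathbb R_+^{\mathcal E}$, $D(p)\to-\infty$ as $\|p\|\to\infty$. The vector $p^\beta=m(y^\beta)$ is the unique maximizer of $D$ and the unique zero of $\nabla D$, and $F(p^\beta)=z^\beta$.*

Put $\rho_{ic}=y_{ic}/q_{ic}$ and $B_i(y)=\int_0^y\tau_i(u)\,du$, and define the entropy
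$$H(x,z)=\sum_{i,c}x_{ic}\log\rho_{ic}-\sum_iB_i(y_i).$$
Direct differentiation, using $l_i=x_i/\varphi_i(x_i)$, gives
$$\frac{\partial H}{\partial x_{ic}}=\log\rho_{ic},\qquad\frac{\partial H}{\partial q_{ic}}=-\frac{x_{ic}}{q_{ic}}.\tag{6}$$
To a path $\gamma$ of class $c$, with nodes $v_0,\dots,v_n$ and links $i_1,\dots,i_n$, attach the sequence
$$r^\gamma=(1,\ \pi_{v_0c},\ \rho_{i_1c},\ \pi_{v_1c},\ \dots,\ \rho_{i_nc},\ \pi_{v_nc},\ 1).$$
Define the dissipation
$$Q=\sum_\gamma z_\gamma\sum_j\Big(r_j^\gamma\log\frac{r^\gamma_j}{r^\gamma_{j+1}}-r_j^\gamma+r^\gamma_{j+1}\Big).$$

**Lemma 2.** *Along every solution, for almost all $t>0$,*
$$\dot H=-Q-\sum_{i,c}x_{ic}\frac{\dot q_{ic}}{q_{ic}},\qquad\big(\sqrt{y_{ic}}-\sqrt{q_{ic}}\big)^2\le2|\mathcal V|\,Q.\tag{7}$$
*In particular, $|y_{ic}-q_{ic}|^2\le KQ$ if the outflows are bounded.*

*Proof.* Each sequence $r^\gamma$ begins and ends with $1$, so
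$$-Q=\sum_\gamma z_\gamma\sum_j(r^\gamma_{j-1}-r^\gamma_j)\log r^\gamma_j,$$
where $j$ runs over the inner entries. The coefficient of $\log\pi_{vc}$ in this sum is
$$\lambda_{vc}+\sum_{j:\kappa_j=v}q_{jc}\rho_{jc}-f_{vc}\pi_{vc}=0.$$
The coefficient of $\log\rho_{ic}$ is $q_{ic}(\pi_{\theta_ic}-\rho_{ic})=\dot x_{ic}$. Together with (6), this proves the identity.

Next, $a\log(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$ for $a,b>0$. If $\gamma\in c$ uses link $i$, then $\rho_{ic}$ is at most $2|\mathcal V|$ steps from the start of $r^\gamma$. By the Cauchy–Schwarz inequality, $z_\gamma(\sqrt{\rho_{ic}}-1)^2$ is at most $2|\mathcal V|$ times the contribution of $\gamma$ to $Q$. Summing over these paths proves the inequality. ∎

The next inequality is what controls overload. It holds whether or not $q<C$.

**Lemma 3.** *For every vector $\hat y$ with $0\le\hat y<C$,*
$$H+l'(q-\hat y)\ge-\sum_iB_i(\hat y_i).\tag{8}$$

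*Proof.* Since $\log\rho\ge1-1/\rho$, we have $x_{ic}\log\rho_{ic}\ge l_i(y_{ic}-q_{ic})$. Since $B_i$ is convex, $B_i(y_i)\le B_i(\hat y_i)+l_i(y_i-\hat y_i)$. Substitute both bounds in the definition of $H$. ∎

When $q<C$, normalize the entropy as $E(x,z)=H(x,z)+\sum_iB_i(q_i)$.

**Lemma 4.** *Let $z$ range over a compact subset of $\{z\in\mathcal S:z>0,\ Az<C\}$. Then $E$ is convex in $x$, and on every bounded set of densities*
$$K^{-1}\|x-x^z\|^2\le E\le K\|x-x^z\|^2.\tag{9}$$
*Moreover, along solutions,*
$$\dot E=-Q-\sum_{i,c}(x_{ic}-x^z_{ic})\frac{\dot q_{ic}}{q_{ic}}.\tag{10}$$

*Proof.* Both $E$ and its gradient in $x$ vanish at $x^z$. The Hessian is block diagonal, and the block of link $i$ has the quadratic form
$$\sum_c\frac{\xi_c^2}{x_{ic}}-\frac{(\sum_c\xi_c)^2}{x_i}+\frac{\varphi_i'(x_i)}{\varphi_i(x_i)}\Big(\sum_c\xi_c\Big)^2.$$
By Cauchy–Schwarz, the first two terms have a nonnegative sum. That sum vanishes only if $\xi$ is proportional to $(x_{ic})_c$, and then the third term is positive unless $\xi=0$. So the Hessian is positive definite.

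Taylor's formula gives (9) near $x^z$. Away from $x^z$, it follows because $E$ is continuous and positive there, up to the boundary of the orthant. Equation (10) follows from (7) and $B_i'(q_i)=x^z_{ic}/q_{ic}$. ∎

From now on the capacities are finite and the policy is (4). The prices remain nonnegative, since $\dot p_i\ge0$ when $p_i\le\tau_i(0)$. We have $l_i\le K(1+x_i)\le KT$ by (3). Also $\mu\le\alpha$ and $|\dot\alpha|\le2\alpha/T$. Therefore
$$\|\dot p\|\le K\alpha,\qquad\|p\|\le K\log T.\tag{11}$$

**Lemma 5.** *As $t\to\infty$, $z_\gamma/F_\gamma(p)=1+O(\alpha)$ and $\dot q_{ic}/q_{ic}=O(\alpha)$.*

*Proof.* The function $\log F_\gamma$ is globally Lipschitz. By (11) and the bound on the delays, $F_\gamma(p^{(k)})/F_\gamma(p)=1+O(\alpha)$ and $\frac d{dt}\log F_\gamma(p)=O(\alpha)$. Hence $r=z_\gamma/F_\gamma(p)$ satisfies
$$\dot r=\eta_k(1-r)+O(\alpha)(1+r).$$
For large $t$ this gives $\frac d{dt}|r-1|\le-\frac{\eta_k}2|r-1|+K\alpha$. Since $\dot\alpha/\alpha\to0$, we get $r=1+O(\alpha)$. Then (2) gives $\dot z_\gamma/z_\gamma=O(\alpha)$, and $\dot q_{ic}/q_{ic}$ is a weighted average of such ratios. ∎

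### A. Proof of Theorem 1

Write $s=s(p(t))$ and consider
$$V(t)=\alpha(t)H(x(t),z(t))-D(p(t)).$$
By Lemma 5 and (11), replacing $Y(p)$ by $q$ in $\nabla D'\dot p$ causes an error $O(\alpha^2)$. Lemmas 2 and 5, with (3), then give
$$\dot V\le-\mu\,(q-s)'(y-s)+\dot\alpha\,\big[H+l'(q-s)\big]-\alpha Q+KT\alpha^2.$$
The first term is bounded using
$$-2(q-s)'(y-s)\le\|q-y\|^2-\|q-s\|^2\le KQ-\|q-s\|^2.$$
For the second term, note that $B_i(s_i)\le s_i\,m_i(s_i)\le C_ip_i$. By Lemma 3 with $\hat y=s$ and by (11), this term is at most $K|\dot\alpha|\log T$. Since $\mu/\alpha\to0$, for all large $t$ we obtain
$$\dot V\le-\frac\mu2\|q-s\|^2+K\big(T\alpha^2+|\dot\alpha|\log T\big).\tag{12}$$
The last term is integrable. Lemma 3 with $\hat y=0$ gives $H\ge-KT$. As $T\alpha\to0$ and $D$ is bounded above, $V$ is bounded below. It follows from (12) that $V$ has a finite limit and that
$$\int^\infty\mu\,\|q-s\|^2\,dt<\infty.\tag{13}$$

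Now $D(p)=\alpha H-V$ is bounded below, so $p$ is bounded by Lemma 1. By Lemma 5, $z$ is then bounded away from zero. Thus the ratios $\rho_{ic}$ are bounded above and $H\le KT$. Consequently $\alpha H\to0$, and $D(p(t))$ converges.

Since $\int^\infty\mu\,dt=\infty$, (13) and Lemma 5 show that $\nabla D(p(t_n))\to0$ along some sequence $t_n\to\infty$. By Lemma 1, the limit of $D(p(t))$ is therefore $D(p^\beta)$. Hence $p(t)\to p^\beta$ and $z(t)\to z^\beta$.

It remains to show that the queues drain. For large $t$, Lemma 4 applies, and (10) gives $\dot E\le-Q+KT\alpha$. If $Q$ is small, then by (7) each $y_{ic}$ is close to $q_{ic}$. Since $q$ stays away from capacity, $x_{ic}=y_{ic}\tau_i(y_i)$ is then close to $x^z_{ic}$, and $E$ is small. So for every $\delta>0$ there is $\delta'>0$ such that, for large $t$, $E\ge\delta$ implies $\dot E\le-\delta'$.

Therefore $E\to0$. By (9) and convexity, $x-x^z\to0$. Thus $x\to x^\beta$ and $w=p-l\to\omega(y^\beta)$. ∎

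## V. Proof of Theorem 2

Fix a solution with bounded $x$. We may alter each $\varphi_i$ above the range of $x_i(t)$ and above $x_i^\beta$ so that $C_i=\infty$ and Assumption 1 still holds. This changes neither the solution nor, by Lemma 1, the optimum.

In terms of prices, $e_i=m_i(y_i)-p_i$, and (5) reads
$$\dot p_i\ge\frac{e_i}{a_i}+(e_i^+)^2,\qquad\text{with equality when }w_i>0.\tag{14}$$
We have $p_i\ge l_i\ge\tau_i(0)$, and $p_i$ decreases whenever it exceeds $\sup_tm_i(y_i(t))$. Thus $p$ is bounded, and by (2), $z$ is bounded away from zero. Equations (1) and (5) show that $x$, $y$, $p$ and $e$ are Lipschitz in time. Since $m_i$ is increasing and locally Lipschitz,
$$\big(y_i-s_i(p_i)\big)e_i\ge e_i^2/K.\tag{15}$$
For each $i$, either $a_i\to\infty$, or $e_i$ is square integrable and Lipschitz and so tends to zero. In both cases
$$e_i/a_i\to0.\tag{16}$$

We first bound the lag of the network behind the prices.

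**Lemma 6.** *There is $\sigma>0$ such that*
$$\|z-F(p)\|+\|x-x^z\|+\|y-Y(p)\|\le KM(t),\qquad M(t)=e^{-\sigma t}+\int_0^te^{-\sigma(t-u)}\|\dot p(u)\|_1\,du.$$

*Proof.* It suffices to consider $t\ge\Delta+1$. Take $\sigma<\min_k\eta_k$, and note that $M(u)\le e^{\sigma(t-u)}M(t)$ for $u\le t$. The bound on the delays gives $\|p^{(k)}-p\|\le KM$. By (2), the difference $\zeta=z-F(p)$ satisfies
$$\dot\zeta_\gamma=-\eta_k\zeta_\gamma+O(M+\|\dot p\|).$$
Hence $\|\zeta\|\le KM$, and then $\|\dot z\|\le KM$.

Each $\tau_i$ is locally Lipschitz, so Lemma 2 gives $\|x-x^z\|^2\le KQ$. By (9) and (10),
$$\dot E\le-E/K_0+K\sqrt E\,M,$$
with $K_0$ independent of $\sigma$. If also $\sigma<1/(2K_0)$, integration gives $\sqrt E\le KM$. The remaining bounds follow from (9). ∎

The constraint $w\ge0$ creates a difficulty. A rising latency can force one price up quickly, which diverts traffic and may force other prices up. The next lemma shows that such cascades die out.

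**Lemma 7.** *As $t\to\infty$, $y-Y(p)\to0$ and $e_i^+\to0$ for all $i$.*

*Proof.* Take any sequence $t_n\to\infty$. Along a subsequence, the shifted functions $(p,y,e,w)(t_n+\cdot)$ converge locally uniformly on $\mathbb R$ to bounded Lipschitz functions $(\bar p,\bar y,\bar e,\bar w)$. Let $b=d\bar p/dt$. By (14) and (16), almost everywhere,
$$b_i\ge(\bar e_i^+)^2,\qquad\text{with equality where }\bar w_i>0.\tag{17}$$
So $\bar p$ is nondecreasing and has a limit $p^\circ$ at $-\infty$, and $b$ is bounded and integrable. The negative parts of the $\dot p_i$ tend to zero, so $\|\dot p\|_1=\sum_i\dot p_i+o(1)$. Hence Lemma 6 passes to the limit:
$$\|\bar y(t)-Y(\bar p(t))\|\le K\int_{-\infty}^te^{-\sigma(t-u)}\|b(u)\|_1\,du.\tag{18}$$
As $t\to-\infty$, therefore, $\bar y\to Y(p^\circ)$ and $\bar e\to e^\circ=m(Y(p^\circ))-p^\circ$. By (17) and the integrability of $b$, we have $e^\circ\le0$. It follows that
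$$\nabla D(p^\circ)\le0,\qquad\lim_{t\to-\infty}\bar w(t)=\omega(Y(p^\circ))-e^\circ>0.$$

Fix $\delta>0$. Let $I$ be the set of times $t$ such that $\bar e_i<\delta$ and $\bar w_i>0$ on $(-\infty,t]$ for all $i$. This set is nonempty and open. For $t\in I$, concavity and $\bar p(t)\ge p^\circ$ give $D(\bar p(t))\le D(p^\circ)$. On the other hand,
$$D(\bar p(t))-D(p^\circ)=\int_{-\infty}^t(\bar y-s(\bar p))'b\,du+\int_{-\infty}^t(Y(\bar p)-\bar y)'b\,du\ \ge\ \Big(\frac1{K\delta}-K\Big)\int_{-\infty}^t\|b\|^2\,du.$$
For the first integral we used (15) and $b_i=(\bar e_i^+)^2$, which give $(\bar y_i-s_i(\bar p_i))b_i\ge b_i^2/(K\delta)$. For the second we used (18) and Young's convolution inequality. The constants do not depend on $\delta$.

Choose $\delta$ so small that the last coefficient is positive. Then $b=0$ on $I$. By (18), the four limit functions equal their limits at $-\infty$ throughout $I$. Hence $I$ is also closed, and $I=\mathbb R$. In particular $\bar y(0)=Y(\bar p(0))$ and $\bar e(0)\le0$. As the sequence $t_n$ was arbitrary, the claim follows. ∎

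### A. Proof of Theorem 2

Since $p$ is bounded, $Y(p)$ is bounded away from zero. By Lemma 7, $w_i=\omega_i(y_i)-e_i$ is positive for all $i$ after some time $t_1$. From then on,
$$\dot p_i=g_ie_i,\qquad g_i=1/a_i+e_i^+.$$
Let $\mathcal U$ be the set of links with $a_i\to\infty$. For $i\in\mathcal U$, Lemma 7 gives $g_i\to0$. For $i\notin\mathcal U$, both $e_i$ and $\dot p_i$ are square integrable. Young's inequality gives $\int_0^tM^2\,du\le K+K\int_0^t\|\dot p\|^2\,du$. Using (15) and Lemma 6, we obtain
$$D(p(t))-D(p(t_1))\ge\frac1K\sum_i\int_{t_1}^tg_ie_i^2\,du-K\sum_{i\in\mathcal U}\int_{t_1}^tg_i^2e_i^2\,du-K.$$
The left side is bounded above, and $g_i\to0$ on $\mathcal U$. Hence $\int^\infty g_ie_i^2\,du<\infty$ for every $i\in\mathcal U$. But $g_ie_i^2\ge\dot a_i/a_i$, whose integral diverges for such $i$. So $\mathcal U$ is empty, and all gains have positive limits.

It follows that $e$, $\dot p$ and $M$ are square integrable and tend to zero. Since $y=s(p+e)$, we get $\nabla D(p)\to0$, and so $p\to p^\beta$. Lemma 6 then gives convergence to the optimum.

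Finally, put $d=Y(p)-y^\beta$. Since $\psi$ is concave with Lipschitz gradient,
$$\|d\|^2/K\le-d'(p-p^\beta)=d'e-d'\big(m(y)-m(y^\beta)\big)\le\|d\|\,\|e\|+KM\|y-y^\beta\|.$$
The last step uses the monotonicity of $m$ and $\|d-(y-y^\beta)\|\le KM$. Therefore $\|y-y^\beta\|\le K(\|e\|+M)$, which is square integrable. ∎

## VI. Limitations and possible extensions

The proofs use only the tail of a solution. Both theorems therefore allow finitely many changes of demand or of the flow-density functions, provided the final data satisfy the hypotheses and each link uses its current $\varphi_i$. The clocks in (4) need not be synchronized: constant offsets change $\dot p$ by $O(T^{-2})$, which preserves (11) and adds an integrable term to (12).

The results have the following limitations.

- Theorem 1 is a possibility result. Its gain schedule is very slow, and we give no convergence rate.
- With finite capacities, we have not obtained a policy that is both throughput optimal and nonnegative at all times. Theorem 2 shows only that policy (5) can fail in no way other than through unbounded queues.
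- We prove global convergence, not Lyapunov stability. Under (5), a small perturbation may grow until the gains have adapted.
- Both policies offset changes in latency through the toll. As in [1], this presumes a known common value of time, and that a link's latency and toll reach a driver with the same delay.
- The model has no spillback between links.

## VII. Conclusion

Tolls computed on each link from its own density can bring a multi-commodity dynamical network to its logit social optimum, however fast drivers react and whatever the bound on their information delays. This holds for every demand strictly within capacity, even if route choices overload the network along the way. Regular fixed-gain controllers cannot give such a guarantee. The main questions left open are how fast a universal policy can converge, and whether transient rebates are necessary under finite capacities.

## Appendix A: Proof of Proposition 1 and Lemma 1

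Let $z^0$ be as in Assumption 2. Then
$$\psi(p)\le\sum_k\lambda_k\min_{\gamma\in\Gamma_k}(A'p)_\gamma\le p'Az^0.$$
Since $s_i$ increases to $C_i>(Az^0)_i$, we get $D(p)\le K-\|p\|/K$ on $\mathbb R_+^{\mathcal E}$. So $D$ has a maximizer $p^\beta$.

If $p_i\le\tau_i(0)$, then $\partial_iD(p)=Y_i(p)>0$. Thus all maximizers and all zeros of $\nabla D$ lie in the open convex set $\{p>\tau(0)\}$, where $D$ is strictly concave. This proves uniqueness and $Y(p^\beta)=s(p^\beta)$.

Put $z^\beta=F(p^\beta)$. Then $0<Az^\beta<C$ and $m(Az^\beta)=p^\beta$. At $z^\beta$, the derivative
$$\frac{\partial J}{\partial z_\gamma}=(A'p^\beta)_\gamma+\frac1{\beta_k}\Big(1+\log\frac{z^\beta_\gamma}{\lambda_k}\Big)$$
is constant over each $\Gamma_k$. Hence $z^\beta$ is the unique minimizer of the strictly convex function $J$. The bound on $L(y^\beta)$ follows because the entropy term of $J$ lies between $-\sum_k\lambda_k\beta_k^{-1}\log|\Gamma_k|$ and $0$. ∎

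## Appendix B: Proof of Proposition 2

Suppose first that every class is acyclic. Let $h_{ic}\le|\mathcal V|$ be the length of the longest path that begins with link $i$ and uses only links of class $c$. Traffic leaving a link either exits or moves to a link with smaller $h$. Therefore
$$\frac d{dt}\sum_{i,c}h_{ic}x_{ic}\le|\mathcal V|\Lambda-\sum_i\varphi_i(x_i).$$
The right side is negative for large $\|x\|$, so $x$ is bounded.

Now suppose there is one class, and drop the index $c$. We use the following fact, which is essentially [1, Lemma 2]: every nonempty $S\subseteq\mathcal E$ contains a link that sends at least a fraction $1/|\mathcal V|$ of its outflow outside $S$.

To see this, let $v$ maximize $f_v$ among the heads of links of $S$. Each path through $v$ visits a last such head, where it does not continue in $S$. So at some head $u$, paths of total preference at least $f_v/|\mathcal V|\ge f_u/|\mathcal V|$ do not continue in $S$.

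Set $b_{|\mathcal E|+1}=0$, and choose $b_{|\mathcal E|},\dots,b_1$ successively so that
$$\min_i\varphi_i(b_n)>|\mathcal V|\Big(\Lambda+\sum_j\varphi_j(b_{n+1})\Big).$$
Define
$$W(x)=\max_{S\subseteq\mathcal E}\Big(\sum_{i\in S}x_i-\sum_{n=1}^{|S|}b_n\Big).$$
If a nonempty $S$ attains the maximum, then $x_i\ge b_{|S|}$ for $i\in S$ and $x_j\le b_{|S|+1}$ for $j\notin S$. Hence
$$\sum_{i\in S}\dot x_i\le\Lambda+\sum_{j\notin S}y_j-\frac{\min_{i\in S}y_i}{|\mathcal V|}<0.$$
So $W$ is nonincreasing along solutions, and $x$ is bounded. ∎

## Appendix C: Proof of Theorem 3

Linearize one controlled link at its equilibrium. The transfer function from inflow to outflow is $G(\zeta)=b/(\zeta+b)$, with $b=\varphi'(\varphi^{-1}(y_0))$. By regularity, the transfer function $P(\zeta)$ from inflow to price is analytic at $0$, and $P(0)>0$.

Perturb the two path preferences by $\pm\exp(\zeta t)$. The path prices respond with amplitudes $\pm P\sum_{n=0}^{N-1}G^n$. Linearizing (2) shows that a small $\zeta\ne0$ is a closed-loop eigenvalue whenever
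$$\frac\zeta\eta+1+\beta y_0P(\zeta)\frac{1-G(\zeta)^N}{1-G(\zeta)}=0.$$
For a parameter $a>0$, set $\zeta=b\xi/N$ and $\eta=ab/(\beta y_0P(0)N^2)$, and divide the equation by $\beta y_0P(0)N$. As $N\to\infty$, its left side converges, locally uniformly for $\xi\ne0$, to
$$\frac\xi a+\frac{1-\exp(-\xi)}\xi.$$
For $a=\pi^2/2$ this function has the simple zero $\xi=\mathrm i\pi$. Implicit differentiation there gives
$$\frac{d\xi}{da}=\frac2{\pi^2/2-2\pi\mathrm i},$$
which has positive real part. So for a fixed $a$ slightly above $\pi^2/2$, the limit function has a zero in the open right half-plane. By Hurwitz's theorem, the closed loop has an eigenvalue there for every large $N$, and the equilibrium is unstable. ∎
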